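\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Total probabilities for fermion production by static sources in de Sitter universe and the number of particles to all orders in $Z\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fermion pair production by a magnetic dipole and by a point charge in de Sitter geometry. The first order probabilities are integrated over both momenta, directions included, with no approximation and for any ratio between the mass $m$ and the expansion parameter $\omega$. For the point charge we then obtain the number of fermions produced per e-fold to all orders in $Z\alpha<1$. For $m/\omega\to\infty$ we show that this number does not follow the perturbative law $e^{-2\pi m/\omega}$. It is exponentially larger, being proportional to $e^{-\pi(m+E_0)/\omega}$, where $E_0=m\sqrt{1-Z^2\alpha^2}$ is the ground state energy in the Coulomb field. The prefactor is obtained in closed form.
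\end{abstract}

\maketitle

\section{Introduction}

The expansion of space creates massive fermions \cite{parker}, and it also opens electromagnetic processes that are forbidden in Minkowski space. A perturbative formalism for these processes in de Sitter QED was given by Cot\u aescu and Crucean \cite{cc}. The first order amplitudes for pair production were computed in \cite{coul} for the Coulomb field and in \cite{mag} for the dipole magnetic field. B\u aloi, Popescu and Crucean \cite{bpc} used them to estimate total probabilities and particle numbers as functions of $k=m/\omega$. They kept the directions of emission fixed, truncated the Taylor series of the oscillatory factors, and replaced the hypergeometric function in the Coulomb amplitude by a power. For heavy fermions, both \cite{coul} and \cite{bpc} find a suppression by $e^{-2\pi k}$.

Nonperturbative results for fermions are known for homogeneous electric fields \cite{vil,hfy}. For massless fermions, conformal invariance allows general backgrounds to be treated at leading order \cite{gm}. The field of a point charge leads to Heun-type equations, which were studied in connection with the hydrogen atom \cite{veko} and with particle creation \cite{strings}. Volovik \cite{vol} showed semiclassically that an atom with ionization energy $\Delta E$ decays at a rate proportional to $e^{-\pi\Delta E/\omega}$, and that the same law reproduces the particle decay rates of \cite{bem}. We are not aware of a calculation of the number of fermions produced by a point charge beyond first order.

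In this paper we first remove the approximations made in \cite{bpc}. For the Coulomb field we then dispense with perturbation theory. The potential energy is written as $-g/r$, with $g=Z\alpha$ for a nucleus (this coupling is denoted $Ze^2$ in \cite{coul,bpc}). We derive an exact formula, Eq.~(\ref{exact}), for the mean number $\mathcal R$ of fermions produced per e-fold. Our main result is that for every fixed $0<g<1$ and $k\to\infty$,
\begin{equation}\label{main}
\mathcal R=\frac{(4g^2k)^{2\gamma+1}}{\Gamma(2\gamma+1)}\,
e^{-g(\pi+2\arccos g)}\,e^{-\pi(1+\gamma)k}\,[1+o(1)],
\qquad \gamma=\sqrt{1-g^2}.
\end{equation}
Thus the charge changes the exponent itself, however small $g$ may be.

The second section gives the first order total probability in the dipole field, and the third section gives it in the Coulomb field. In section four we obtain the number of fermions to all orders and derive Eq.~(\ref{main}). Section five discusses the results, and the error estimates are collected in the Appendix. Throughout, $\hbar=c=1$ and $\alpha=e^2/4\pi$.

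\section{Pair production in dipole magnetic field}

Take $ds^2=dt^2-e^{2\omega t}d\vec x^{\,2}$ and $\tau=e^{-\omega t}/\omega$, so that the infinite future is at $\tau=0$. In the conformal chart the potentials of a static source have their Minkowski form. The Dirac field multiplied by $e^{3\omega t/2}$ satisfies
\begin{equation}\label{dirac}
-i\partial_\tau\chi=\Big[\vec\alpha\cdot(-i\nabla-e\vec A)+\mathcal V+\frac k\tau\beta\Big]\chi ,
\end{equation}
where $\mathcal V(\vec x)$ is the potential energy. Let $F_\pm(z)=\sqrt{z/\pi}\,K_{1/2\mp ik}(z)$. Up to phases, the free Bunch-Davies modes \cite{cc,coul} are
\begin{equation}
\frac{e^{i\vec p\cdot\vec x}}{(2\pi)^{3/2}}
\begin{pmatrix}F_+\,\xi_\sigma(\vec p\,)\\ \sigma F_-\,\xi_\sigma(\vec p\,)\end{pmatrix},
\qquad
\frac{e^{-i\vec p\,'\cdot\vec x}}{(2\pi)^{3/2}}
\begin{pmatrix}F_-^*\,\eta_{\sigma'}(\vec p\,')\\ -\sigma' F_+^*\,\eta_{\sigma'}(\vec p\,')\end{pmatrix},
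\end{equation}
with $z=-ip\tau$ and $z=-ip'\tau$ respectively. Here $\sigma=\pm1$ is the sign of the helicity, $\xi_\sigma$ are the unit helicity spinors and $\eta_{\sigma'}(\vec p\,')=\xi_{\sigma'}(-\vec p\,')$. We use the variables
\begin{equation}
\vec q=\vec p+\vec p\,',\qquad S=p+p',\qquad \ell=\ln\frac p{p'},\qquad y=\frac{p-p'}{p+p'}=\tanh\frac\ell2 .
\end{equation}

After rotation to the imaginary axis, the time integral in the magnetic amplitude is given by formula 6.521.3 of \cite{gr}:
\begin{equation}
I=\int_0^\infty F_+(ps)F_+(p's)\,ds=\frac{pe^{-ik\ell}-p'e^{ik\ell}}{2\cosh(\pi k)(p^2-p'^2)} .
\end{equation}
The amplitude contains $I-\sigma\sigma'I^*$, and therefore
\begin{equation}\label{am}
|\mathcal A|^2=\frac{e^2\,|\xi_\sigma^\dagger\,\vec\sigma\cdot\vec A(\vec q\,)\,\eta_{\sigma'}|^2}{(2\pi)^6S^2\cosh^2(\pi k)}\times
\begin{cases}\cos^2(k\ell)&\text{for }\sigma=-\sigma',\\ y^{-2}\sin^2(k\ell)&\text{for }\sigma=\sigma'.\end{cases}
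\end{equation}
For the dipole $\vec A=\vec{\mathcal M}\times\vec x/|\vec x|^3$, the Fourier transform has modulus $4\pi|\vec{\mathcal M}\times\vec q\,|/q^2$, and Eq.~(\ref{am}) agrees with \cite{mag,bpc}.

\subsection{The total probability}

We sum over the final helicities, without the factor $1/2$ used in \cite{bpc}, and integrate with $d^3p\,d^3p'=d^3q\,d^3p$. The integration becomes elementary if $\vec q$ is held fixed in place of the directions. After averaging over the azimuth around $\vec q$ and using the symmetry $p\leftrightarrow p'$, we have
\begin{equation}\label{ps}
d^3p\;\to\;\frac{2\pi pp'}q\,S\,dS\,dy,\qquad 0<y<1,\quad Sy<q<S .
\end{equation}
The angle $\theta$ between the momenta is given by
\begin{equation}\label{ang}
\cos^2\frac\theta2=\frac{q^2-S^2y^2}{4pp'},\qquad \sin^2\frac\theta2=\frac{S^2-q^2}{4pp'} .
\end{equation}

Put $\vec n=\vec p/p$, and $\vec n'=\pm\vec p\,'/p'$ for $\sigma=\mp\sigma'$. A trace of Pauli matrices gives
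\begin{equation}
\sum_\sigma|\xi_\sigma^\dagger\,\vec\sigma\cdot\vec A\,\eta_{\sigma'}|^2=|\vec A|^2(1-\vec n\cdot\vec n')+2\,{\rm Re}\,[(\vec n\cdot\vec A)(\vec n'\cdot\vec A^*)] .
\end{equation}
Since $\vec A\perp\vec q$, the last term averages to $\mp|\vec A|^2pp'\sin^2\theta/q^2$. The averaged sum is then
\begin{equation}
\frac{|\vec A|^2}{4pp'q^2}\times
\begin{cases}(S^2-q^2)(q^2+S^2y^2)&\text{for }\sigma=-\sigma',\\ (q^2-S^2y^2)(q^2+S^2)&\text{for }\sigma=\sigma'.\end{cases}
\end{equation}
Integration over the directions of $\vec q$ replaces $|\vec A|^2d^3q$ by $\frac{128}3\pi^3\mathcal M^2dq$. With $v=q/S$, the two integrals over $q$ are equal:
\begin{equation}
\int_y^1\frac{(1-v^2)(v^2+y^2)}{v^3}\,dv=\int_y^1\frac{(v^2-y^2)(1+v^2)}{v^3}\,dv=(1-y^2)\ln\frac1y .
\end{equation}
The integral $\int S\,dS$ needs a cutoff, which we take as $p+p'<\Lambda$. The result, valid for every $k$, is
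\begin{equation}\label{pm}
\mathcal P^{tot}=\frac{2\alpha\mathcal M^2\Lambda^2}{3\pi\cosh^2(\pi k)}\int_0^1dy\,(1-y^2)\ln\frac1y\times
\begin{cases}\cos^2(k\ell)&\text{for }\sigma=-\sigma',\\ y^{-2}\sin^2(k\ell)&\text{for }\sigma=\sigma',\end{cases}
\end{equation}
where $\ell=\ln\frac{1+y}{1-y}$.

\subsection{Limit cases}

At $k=0$ only the helicity conserving process $\sigma=-\sigma'$ survives, with probability $16\alpha\mathcal M^2\Lambda^2/27\pi$. For $k\to\infty$ the first integral in Eq.~(\ref{pm}) tends to $4/9$. The second is dominated by $y\sim1/k$, where $\ell\simeq2y$, and is asymptotic to $\pi k\ln k$. Hence
\begin{equation}
\mathcal P^{tot}_{\sigma=-\sigma'}\simeq\frac{32}{27\pi}\,\alpha\mathcal M^2\Lambda^2e^{-2\pi k},\qquad
\mathcal P^{tot}_{\sigma=\sigma'}\simeq\frac83\,\alpha\mathcal M^2\Lambda^2\,k\ln k\;e^{-2\pi k}.
\end{equation}

\section{Fermion production in Coulomb field}

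For a static potential $\mathcal V$, the time integral follows from formula 6.576.4 of \cite{gr}:
\begin{equation}
J=\int_0^\infty F_+(ps)F_-(p's)\,ds=\frac{\pi k\,e^{-(1+ik)\ell}}{4p\sinh(\pi k)}\;{}_2F_1\Big(1+ik,\frac32;2;1-e^{-2\ell}\Big).
\end{equation}
Up to complex conjugation, this is the function that was approximated in \cite{bpc}. Euler's integral representation turns it into
\begin{equation}
J=\frac{k}{4p\sinh(\pi k)}\int_0^\pi(1-\cos\phi)\,w^{-1-ik}d\phi,\qquad w=\cosh\ell+\sinh\ell\cos\phi .
\end{equation}
We insert $\cos\phi=(w-\cosh\ell)/\sinh\ell$ and use Laplace's formula for the Legendre function, $\int_0^\pi w^\mu d\phi=\pi P_\mu(\cosh\ell)$, together with $P_{-1-\mu}=P_\mu$. Writing $P_{ik}(\cosh\ell)=U+iV$ with $U,V$ real, we find
\begin{equation}
J=\frac{\pi k}{2\sinh(\pi k)}\Big[\frac U{p+p'}+\frac{iV}{p-p'}\Big].
\end{equation}
The amplitude contains $J-\sigma\sigma'J^*$, so that
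\begin{equation}\label{ac}
\sum_\sigma|\mathcal A|^2=\frac{2\pi^2k^2\,|\mathcal V(\vec q\,)|^2}{(2\pi)^6S^2\sinh^2(\pi k)}\times
\begin{cases}U^2\cos^2(\theta/2)&\text{for }\sigma=-\sigma',\\ y^{-2}V^2\sin^2(\theta/2)&\text{for }\sigma=\sigma'.\end{cases}
\end{equation}

\subsection{The total probability}

We use Eqs.~(\ref{ps}) and (\ref{ang}) and integrate over $q<S<q/y$. For any static potential this gives
\begin{equation}\label{pe}
\mathcal P^{tot}_{\sigma=\mp\sigma'}=\frac{k^2X_\mp(k)}{8\sinh^2(\pi k)}\int\frac{d^3q}{(2\pi)^3}\,q\,|\mathcal V(\vec q\,)|^2,
\end{equation}
where
\begin{equation}
X_-=\int_0^1U^2\Big[\ln\frac1y-\frac{1-y^2}2\Big]dy,\qquad
X_+=\int_0^1\frac{V^2}{y^2}\Big[\frac{1-y^2}{2y^2}-\ln\frac1y\Big]dy .
\end{equation}
The recurrence $(z^2-1)P_\mu'=\mu(zP_\mu-P_{\mu-1})$ is equivalent to
\begin{equation}\label{uv}
\frac{dU}{d\ell}=-\frac{kV}y,\qquad \frac{dV}{d\ell}=kyU .
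\end{equation}
It implies $U^2-V^2/y^2=\frac d{dy}(yU^2+V^2/y)$. An integration by parts then removes the logarithms from the sum of the two cases:
\begin{equation}\label{X}
X=X_-+X_+=\frac12\int_0^1(1+y^2)\Big(U^2+\frac{V^2}{y^4}\Big)dy .
\end{equation}
For $\mathcal V=-g/r$ the integral in Eq.~(\ref{pe}) equals $8g^2\ln(q_{max}/q_{min})$, and so
\begin{equation}\label{r1}
\mathcal P^{tot}=\mathcal R^{(1)}\ln\frac{q_{max}}{q_{min}},\qquad \mathcal R^{(1)}=\frac{g^2k^2X(k)}{\sinh^2(\pi k)} .
\end{equation}
One logarithmic unit of comoving scales leaves the horizon in each e-fold. Therefore $\mathcal R^{(1)}$ is the first order number of fermions per e-fold.

\subsection{Limit cases}

At $k=0$ we have $U=1$, $V=0$ and $\mathcal R^{(1)}=2g^2/3\pi^2$. The divergence as $k^{-2/3}$ of the helicity conserving formula in \cite{bpc} is thus an effect of the approximation used there.

For large $k$ put $Q=V/y$. By Eq.~(\ref{uv}), $dU/d\ell=-kQ$ and $dQ/d\ell=kU-Q/\sinh\ell$. Hence $U^2+Q^2\le1$ and $|Q|\le k\ell$, and at fixed $s=k\ell$ the function $Q$ tends to the Bessel function $J_1(s)$. Dominated convergence in Eq.~(\ref{X}) gives $X/k\to\int_0^\infty J_1^2(s)s^{-2}ds=4/3\pi$, that is
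\begin{equation}\label{r1l}
\mathcal R^{(1)}\simeq\frac{16}{3\pi}\,g^2k^3e^{-2\pi k}.
\end{equation}
Since $X_-\le2/3$, this limit comes entirely from the helicity nonconserving process.

\section{Number of fermions}

We now keep the potential $\mathcal V=-g/r$, with $0<g<1$, to all orders.

\subsection{Exact modes}

In the partial wave $\kappa=\pm1,\pm2,\dots$, of multiplicity $2|\kappa|$, Eq.~(\ref{dirac}) reads
\begin{equation}
-i\partial_\tau\Psi=\Big[-i\sigma_2\partial_r+\frac{\kappa\sigma_1-g}r+\frac k\tau\sigma_3\Big]\Psi ,
\end{equation}
with norm $\int|\Psi|^2dr$. This equation is invariant under dilations. We therefore set $\Psi=\tau^{-1/2+i\nu}\Phi(x)$, with $x=r/\tau$ and $\nu$ real, and obtain
\begin{equation}\label{Phi}
i(x+\sigma_2)\Phi'+\Big(\frac i2+\nu+\frac gx\Big)\Phi=\Big(\frac\kappa x\sigma_1+k\sigma_3\Big)\Phi .
\end{equation}
The horizon of the charge is at $x=1$. The substitution
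\begin{equation}\label{sub}
\Phi=(1-x)^{i(\nu+g)/2}(1+x)^{i(\nu-g)/2}(1+x\sigma_2)^{-1/2}\psi(\rho),\qquad x=\sin\rho,
\end{equation}
leads to the real system
\begin{equation}\label{M}
\frac{d\psi}{d\rho}=M\psi,\qquad
M=\begin{pmatrix}-\kappa/\sin\rho&k+W\\ k-W&\kappa/\sin\rho\end{pmatrix},\qquad
W=\frac{\nu+g/\sin\rho}{\cos\rho}.
\end{equation}
From now on $\psi$ is the regular solution. At the origin it behaves as $\rho^{\gamma_\kappa}$ times a real unit vector, with $\gamma_\kappa=\sqrt{\kappa^2-g^2}$. For ${\rm Im}\,\rho\to-\infty$ the matrix $M$ tends exponentially to $k\sigma_1$. This defines two coefficients $a,b$, which depend on $\kappa$ and $\nu$:
\begin{equation}\label{ab}
\psi=a\,e^{k\rho}e_++b\,e^{-k\rho}e_-+o(1),\qquad e_\pm=\frac1{\sqrt2}\begin{pmatrix}1\\ \pm1\end{pmatrix}.
\end{equation}
A subscript $0$ on $M,\psi,a,b$ refers to $g=0$. In that case $\psi_0(-\rho)=\pm\sigma_3\psi_0(\rho)$, which together with reality gives $b_0=\pm a_0^*$. Thus $w_0=b_0/a_0$ is a pure phase.

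Positive and negative frequency solutions $\Psi^\pm$ are those analytic in the upper and lower half planes of $\tau$. This is the usual continuation across a horizon \cite{dr,unruh}. It defines the in-vacuum in the presence of the charge, and for $g=0$ it selects the Bunch-Davies modes. Accordingly, $\Psi^+$ passes below $x=1$ and $\Psi^-$ passes above it, so that $\rho=\pi/2\mp i\,{\rm arccosh}\,x$ for $x>1$. Equations (\ref{sub}) and (\ref{ab}) give, for $\tau\to0$,
\begin{equation}\label{late}
\Psi^\pm\simeq e^{\mp i\pi/4}e^{\mp\pi(\nu+g)/2}\,r^{-1/2+i\nu}\Big(\frac\tau{2r}\Big)^{ik\sigma_3}u^\pm,
\end{equation}
where
\begin{equation}
u^+=\begin{pmatrix}a\,e^{\pi k/2}\\-b\,e^{-\pi k/2}\end{pmatrix},\qquad
u^-=\begin{pmatrix}b^*e^{-\pi k/2}\\a^*e^{\pi k/2}\end{pmatrix}.
\end{equation}
These two vectors are orthogonal, and both have squared length $D=e^{\pi k}|a|^2+e^{-\pi k}|b|^2$.

\subsection{The number per e-fold}

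As in the perturbative calculation, we count the quanta of the free Bunch-Davies modes at $\tau\to0$. Their mean number is ${\rm Tr}\,(\Pi_0^+\Pi^-\Pi_0^+)$. Here $\Pi^-$ projects on the exact negative frequency solutions and $\Pi_0^+$ on the free positive frequency ones.

The unitary factor $(\tau/2r)^{ik\sigma_3}$ in Eq.~(\ref{late}) does not depend on $g$ and drops out of the trace. The functions $r^{-1/2+i\nu}$ form the Mellin basis, with $d\nu/2\pi$ states per unit of $\ln r$. In this basis $\Pi^-$ and $\Pi^+_0$ are the projectors on $u^-$ and $u_0^+$. The number of fermions per e-fold is therefore
\begin{equation}\label{n}
\mathcal R=\sum_\kappa2|\kappa|\int_{-\infty}^\infty\frac{d\nu}{2\pi}\,n_\kappa(\nu),\qquad
n_\kappa(\nu)=\frac{|a_0b-ab_0|^2}{D_0D}=\frac{|b-w_0a|^2}{2\cosh(\pi k)\,D}.
\end{equation}
The Appendix shows that $\mathcal R$ is finite for every $k\ge0$. To first order in $g$, the correction to a negative frequency mode is found by integrating from $\tau=-i\infty$. Its positive frequency part is the amplitude of Section III, so $\mathcal R^{(1)}$ is the lowest order term of $\mathcal R$.

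The denominator $D$ has a spectral meaning. With $\sin\rho=\tanh r_*$, Eq.~(\ref{M}) becomes $h_\kappa\psi=\nu\psi$, where
\begin{equation}\label{h}
h_\kappa=-i\sigma_2\frac d{dr_*}+\frac{\kappa\sigma_1}{\sinh r_*}+\frac{k\sigma_3}{\cosh r_*}-g\coth r_*
\end{equation}
is the Hamiltonian of the static patch in units of $\omega$. For $r_*\to\infty$ the solution is a standing wave, and $|\psi|^2$ tends to a constant $N^2$. Hence $\int\psi_\nu^T\psi_{\nu'}dr_*=\pi N^2\delta(\nu-\nu')$, and the spectral measure of $h_\kappa$ is $d\mu_\kappa=d\nu/(\pi N^2)$.

To relate $N$ to $D$, note that Eq.~(\ref{Phi}) conserves $\Phi^\dagger(x+\sigma_2)\Phi$ on either side of the horizon. For $x\to1^-$ the components with $\sigma_2=\pm1$ contribute $\pm N^2/2$ to this quantity. The first component is continuous at $x=1$, while the second behaves as $(1-x)^{-1/2+i(\nu+g)}$. For $\Psi^+$ and $x>1$ the conserved quantity is thus $\frac12N^2[1+e^{-2\pi(\nu+g)}]$. By Eq.~(\ref{late}) it also equals $e^{-\pi(\nu+g)}D$. We conclude that
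\begin{equation}\label{mu}
D=N^2\cosh\pi(\nu+g),\qquad \frac{d\mu_\kappa}{d\nu}=\frac{\cosh\pi(\nu+g)}{\pi D},
\end{equation}
and the exact number of fermions per e-fold is
\begin{equation}\label{exact}
\mathcal R=\frac1{2\cosh(\pi k)}\sum_\kappa|\kappa|\int\frac{|b-w_0a|^2}{\cosh\pi(\nu+g)}\,d\mu_\kappa(\nu).
\end{equation}
In this form a narrow resonance enters only through its total spectral weight. Its exponentially small width does not have to be computed.

\subsection{Heavy fermions}

Let $k\to\infty$ at fixed $g$, and put $\varepsilon=\nu/k$. In the variable $z=k\rho$, Eq.~(\ref{M}) tends to the flat Dirac-Coulomb equation with unit mass and energy $\varepsilon$. The levels of that equation are \cite{thaller}
\begin{equation}
\varepsilon_{j\kappa}=\big[1+g^2/(j+\gamma_\kappa)^2\big]^{-1/2},
\end{equation}
with $j\ge0$ for $\kappa<0$ and $j\ge1$ for $\kappa>0$. The lowest level is $\varepsilon=\gamma$. It occurs only for $\kappa=-1$, and its wave function is
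\begin{equation}\label{gs}
\psi_{gs}=\frac{\rho^\gamma e^{-kg\rho}}{\sqrt2}\begin{pmatrix}\sqrt{1+\gamma}\\-\sqrt{1-\gamma}\end{pmatrix},\qquad
\mu_{gs}\equiv\Big(\int_0^\infty|\psi_{gs}|^2d\rho\Big)^{-1}=\frac{(2gk)^{2\gamma+1}}{\Gamma(2\gamma+1)} .
\end{equation}

Fix $\delta>0$ with $8\delta<\pi(1-\gamma)$. Below, $c$ and $C$ denote positive constants that depend only on $g$ and $\delta$. The Appendix establishes two facts.

(i) There is a fixed finite set of levels such that all modes outside the windows $|\nu-k\varepsilon_{j\kappa}|\le C/k$ together contribute at most $Ck^3e^{-(2\pi-8\delta)k}$ to $\mathcal R$.

(ii) On each window, $|a|$, $|b|$ and the spectral weight are bounded by powers of $k$. The ground state window has weight $\mu_{gs}[1+o(1)]$.

By Eq.~(\ref{exact}) and (ii), an excited level contributes at most $k^Ce^{-\pi(1+\varepsilon_{j\kappa})k}$. Both this and the contribution in (i) are exponentially smaller than $e^{-\pi(1+\gamma)k}$. It remains to find $a$ and $b$ on the ground state window.

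For this we follow $\psi$ along $\rho=-is$. Define $\vartheta(s)\in(0,\pi)$ by $\cos\vartheta=\varepsilon/\cosh s$. The part of $M$ proportional to $k$ has eigenvalues $\pm k\sin\vartheta$ and eigenvectors
\begin{equation}\label{t}
t_\pm=\frac1{\sqrt{\sin\vartheta}}\begin{pmatrix}\cos(\vartheta/2)\\ \pm\sin(\vartheta/2)\end{pmatrix},
\end{equation}
which tend to $e_\pm$ for $s\to\infty$. Write $\psi=d_-t_-+d_+t_+$. Since $\sigma_3t_\pm=t_\mp$ and $\det(t_+,t_-)$ is constant, neither the $\kappa$ term nor the derivative of the basis has a diagonal part. We get
\begin{equation}\label{d}
\frac d{ds}\begin{pmatrix}d_-\\d_+\end{pmatrix}=(\Omega\sigma_3+B)\begin{pmatrix}d_-\\d_+\end{pmatrix},\qquad
\Omega=ik\sin\vartheta+\frac{g\cot\vartheta}{\sinh s\cosh s},
\end{equation}
where $B$ is off-diagonal and $B=O(1/\sinh s)$.

We start at $s_0=z_0/k$, with $z_0$ large and fixed. There the flat limit (\ref{gs}) gives $|d_-|=\sqrt g\,s_0^\gamma[1+o(1)]$ and $d_+=o(s_0^\gamma)$, uniformly on the window. For $s\ge s_0$ there is no turning point and ${\rm Re}\,\Omega>0$. The estimate (\ref{wkb}) of the Appendix then shows that neglecting $B$ causes a relative error $O(1/z_0)$.

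The growth of $|d_-|$ is computed at $\varepsilon=\gamma$ with the variable $u=\cot\vartheta$, for which $\gamma^2\tanh^2s=(\gamma^2-g^2u^2)/(1+u^2)$:
\begin{equation}
\int_{s_0}^\infty{\rm Re}\,\Omega\,ds
=g\int_0^{u(s_0)}\Big[\frac{\gamma^2}{\gamma^2-g^2u^2}-\frac1{1+u^2}\Big]du
=\gamma\ln\frac{2g}{s_0}-g\arccos g+o(1).
\end{equation}
The powers of $s_0$ cancel. Letting first $k\to\infty$ and then $z_0\to\infty$, we obtain
\begin{equation}\label{b}
a\to0,\qquad |b|^2\to g\,(2g)^{2\gamma}e^{-2g\arccos g}.
\end{equation}
Equation (\ref{exact}) now gives
\begin{equation}
\mathcal R=2\,e^{-\pi(1+\gamma)k-\pi g}\;\frac{(2gk)^{2\gamma+1}}{\Gamma(2\gamma+1)}\;g\,(2g)^{2\gamma}e^{-2g\arccos g}\,[1+o(1)],
\end{equation}
which is Eq.~(\ref{main}).

\section{Discussion}

Equations (\ref{pm}), (\ref{pe}) and (\ref{r1}) give the complete first order probabilities, for all masses and both helicity configurations. They replace the fixed-direction estimates of \cite{bpc}. Equation (\ref{exact}) gives the number of fermions in the Coulomb field to all orders, and $\omega\mathcal R$ is the production rate per unit proper time of the charge.

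Comparison of Eqs.~(\ref{main}) and (\ref{r1l}) shows that the limits of weak charge and large mass do not commute. Up to a power of $k$, the ratio $\mathcal R/\mathcal R^{(1)}$ grows as $e^{\pi(m-E_0)/\omega}$. Production still vanishes in the Minkowski limit, but more slowly than first order theory predicts.

The dominant modes have the energy of the ground state. We interpret the process as the creation of a free positron together with a bound electron, which later escapes. The energy required is then $m+E_0$ in place of $2m$. The exponent agrees with what Volovik's activation law \cite{vol} suggests for this energy, and here it is derived from the Dirac equation together with the prefactor.

The leading term is also insensitive to the choice of final modes. One may count the modes that behave as $e^{-imt}$ at late times, as in the rest frame vacuum \cite{rfv}. Equation (\ref{late}) then gives the occupation $e^{-\pi k}|b|^2/D$. For $g=0$ this is the familiar $(e^{2\pi k}+1)^{-1}$, while on the ground state window it is asymptotically equal to $n_{-1}(\nu)$, by Eq.~(\ref{b}).

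We have treated the source as a fixed classical charge, present at all times, and have neglected radiative corrections. The limit (\ref{main}) is not uniform as $g\to0$. The dipole field has been treated at first order only.

\section{Appendix}

\subsection{A WKB estimate}

We use a standard estimate of Levinson type \cite{eastham}. Let $d'=(\Omega\sigma_3+B)d$, with $B$ off-diagonal and $\int{\rm Re}\,\Omega\,ds\ge-C$ on every subinterval. Suppose that
\[
\eta=\sup|B/\Omega|+\int\big(|(B/\Omega)'|+|B|^2/|\Omega|\big)ds
\]
is small. Then the evolution matrix in the direction of increasing $s$ is
\begin{equation}\label{wkb}
e^{\int\Omega}\Big[{\rm diag}\big(1,e^{-2\int\Omega}\big)+O(\eta)\Big].
\end{equation}
Indeed, the substitution $d=(1-\sigma_3B/2\Omega)\tilde d$ removes $B$ and leaves a perturbation whose integral is $O(\eta)$. Gronwall's inequality for $e^{-\int\Omega}\tilde d$ then gives Eq.~(\ref{wkb}).

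\subsection{Location of the resonances}

Put $L^2=\kappa^2+\nu^2$. The eigenvalues of $M_0$ are $\pm\lambda$, where
\begin{equation}
\lambda^2=k^2+\frac{\kappa^2}{\sin^2\rho}-\frac{\nu^2}{\cos^2\rho}.
\end{equation}
This function decreases on $(0,\pi/2)$. It drops by at least $cL^2$ on each half of $[\delta,2\delta]$. We choose a point $\rho_0$ according to the sign of $\lambda^2(3\delta/2)$.

If $\lambda^2(3\delta/2)\le0$, take $\rho_0=2\delta$. Then $|\nu|\ge ck$ and $\lambda^2(\rho_0)\le-c(k^2+L^2)$.

If $\lambda^2(3\delta/2)>0$, take $\rho_0=\delta$. Then $\lambda^2(\rho_0)\ge c(k^2+L^2)$, which follows from the drop when $L\ge k/2$ and directly when $L<k/2$. Consequently $\lambda\ge c(k+L+|\kappa|/\rho)$ on $(0,\delta]$.

Expand $\psi=f_+v_++f_-v_-$ in unit eigenvectors of $M_0$ belonging to $\pm\lambda$, and put $\zeta=f_-/f_+$. We call a mode nonresonant if $|\zeta(\rho_0)|\le1$. In the first case every mode is nonresonant, because $\psi$ is real and $v_\pm$ are complex conjugates. In the second case, both the Coulomb term and the derivative of the basis are $O(1/\rho)$, so that
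\begin{equation}\label{ric}
\frac{d\zeta}{d\rho}=-2\lambda\zeta+O(1/\rho)\,(1+\zeta^2).
\end{equation}
The condition $|\zeta|\le1$ is therefore preserved wherever $k\rho+|\kappa|\ge Y$, for a large constant $Y$. For $|\kappa|\ge Y$ the regular solution starts with $\zeta=O(1/|\kappa|)$, so it is nonresonant.

There remain the modes of the second case with $|\kappa|<Y$. For large $k$ they have $|\varepsilon|<\cos\delta$. If such a mode is resonant, then $|1/\zeta|<1$ on all of $[Y/k,\delta]$. In this range the Riccati equation for $1/\zeta$ is contracting towards smaller $z=k\rho$, at a rate at least $c$. Moreover, for $z\le\sqrt k$ the matrix $M/k$ differs from the flat Dirac-Coulomb matrix by $O((z+z^2)/k^2)$. At $z=Y$ the direction of $\psi$ thus agrees with that of the decaying flat solution up to
\[
Ce^{-c\sqrt k}+Ck^{-2}\int_Y^\infty z^2e^{-c(z-Y)}dz=O(k^{-2}).
\]

Integration from the origin shows that this direction also agrees with that of the regular flat solution up to $O(k^{-2})$. The two flat directions coincide only at the levels $\varepsilon_{j\kappa}$. They cross transversally there, since by the Wronskian identity their polar angles have nonzero $\varepsilon$-derivatives of opposite sign. Hence $|\varepsilon-\varepsilon_{j\kappa}|\le Ck^{-2}$ for one of finitely many levels, and these are the windows in (i). For $g=0$ there are no levels, so $\psi_0$ is always nonresonant.

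\subsection{The nonresonant contribution}

We continue along the line $\rho=\rho_0-is$, $s\ge0$, on which
\begin{equation}\label{im}
{\rm Im}\,\lambda^2=\frac12\sin2\rho_0\,\sinh2s\,\Big(\frac{\kappa^2}{|\sin\rho|^4}+\frac{\nu^2}{|\cos\rho|^4}\Big)\ge cL^2e^{-2s}\tanh s .
\end{equation}
We take $\lambda$ in the first quadrant, so that $\lambda\to k$. For $s\le1$ we have $|\lambda^2-\lambda^2(\rho_0)|\le CL^2s$, and for $s\ge1$ we have $|\lambda^2-k^2|\le CL^2e^{-2s}$. With Eq.~(\ref{im}) and the choice of $\rho_0$, these bounds show that $|\lambda|$ and $\|M_0\|$ are both comparable to $k+Le^{-s}$ on the whole line.

Let $s_*=\ln(L/k)$. The first two derivatives of $M_0/(k+Le^{-s})$ are $O(e^{-2s}+e^{-|s-s_*|})$, and the same then holds for the eigenprojectors of $M_0$. The Coulomb term and its derivative are $O(e^{-2s})$. In a parallel transported eigenbasis, Eq.~(\ref{wkb}) therefore applies with $\eta=O(1/k)$, uniformly in $\kappa$ and $\nu$. Here $\Omega$ equals $-i\lambda$ up to a term whose modulus has a bounded integral.

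For a nonresonant mode it follows that $|f_-|\le C|f_+|$ along the line, and that $|\psi|$ is comparable to $|\psi(\rho_0)|\exp\int_0^s{\rm Im}\,\lambda$. Comparison with Eq.~(\ref{ab}) gives
\begin{equation}\label{nr}
|b|\le Ce^{2k\rho_0}|a|,\qquad |\psi|\le C|a|e^{k\rho_0}E(s),\qquad E(s)=\exp\Big(-\int_s^\infty{\rm Im}\,\lambda\,ds'\Big).
\end{equation}
The same bounds hold for $\psi_0$.

The determinant $\det(\psi_0,\psi)$ tends to $ab_0-a_0b$. Its derivative involves only the Coulomb term and is $O(e^{-2s})|\psi_0||\psi|$. Hence
\begin{equation}\label{wr}
|a_0b-ab_0|\le C|a_0a|\,e^{2k\rho_0}\Big[E(0)^2+\int_0^\infty e^{-2s}E(s)^2ds\Big].
\end{equation}
We always have $E\le1$. If $L>k$, Eq.~(\ref{im}) gives ${\rm Im}\,\lambda\ge cLe^{-s}$ for $1\le s\le s_*+2$, and so $E(s)\le\exp(-cLe^{-s})$ for $s\le s_*$. The bracket in Eq.~(\ref{wr}) is thus at most $Ck^2/(k^2+L^2)$. Since $D_0D\ge e^{2\pi k}|a_0a|^2$ and $\rho_0\le2\delta$,
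\begin{equation}
n_\kappa(\nu)\le C\,e^{-(2\pi-8\delta)k}\,\frac{k^4}{(k^2+\kappa^2+\nu^2)^2}.
\end{equation}
Inserting this into Eq.~(\ref{n}) proves (i).

The same argument proves convergence at any fixed $k\ge0$, with constants that now depend on $k$. For large $L$ every mode is nonresonant, since the second case then forces $|\kappa|\ge Y$. We use Eq.~(\ref{wkb}) up to $s=\ln(L/K)$, with $K$ a large constant, so that $\eta=O(1/K)$. Beyond this point $k\sigma_1$ generates a unitary evolution and $\|M-k\sigma_1\|$ has integral $O(K)$, so $|\psi|$ changes only by bounded factors. The determinant estimate then gives $n_\kappa(\nu)=O(L^{-4})$, and $\mathcal R$ is finite.

\subsection{The spectral weights}

Let $|\kappa|<Y$ and $|\varepsilon|\le\cos\delta$. At $\rho=-i/k$ the flat limit shows that $|\psi|$ is comparable to $k^{-\gamma_\kappa}$. In Eq.~(\ref{d}) the term of order $k$ is purely oscillatory, and all the others are $O(1/\sinh s)$. Gronwall's inequality, applied in both directions, gives
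\begin{equation}\label{poly}
k^{-C}\le|a|+|b|\le k^C .
\end{equation}

In the variable $kr_*$, the operator $h_\kappa/k$ differs from the flat Dirac-Coulomb operator by a matrix potential that is uniformly bounded and tends pointwise to zero. It therefore converges in the strong resolvent sense, and the spectral measure of every fixed vector converges weakly. For a compactly supported vector, this measure is $d\mu_\kappa$ times the squared overlap with $\psi$. After rescaling, these overlaps converge locally uniformly in $\varepsilon$. Choosing a vector with nonzero overlap at a given level, we find that $k^{-2\gamma_\kappa-1}d\mu_\kappa(k\varepsilon)$ converges weakly to the flat spectral measure near that level.

This bounds the weight of each window by a power of $k$. It also shows that a small fixed interval of $\varepsilon$ around $\gamma$ has weight $\mu_{gs}[1+o(1)]$. Outside the window, the modes in this interval are nonresonant with $\rho_0=\delta$. Equations (\ref{nr}) and (\ref{poly}) give $|a|\ge k^{-C}e^{-2\delta k}$ for them, and Eq.~(\ref{mu}) gives
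\begin{equation}
\frac{d\mu_{-1}}{d\nu}\le k^Ce^{-[\pi(1-\varepsilon)-4\delta]k}.
\end{equation}
This is exponentially small for $\varepsilon$ close to $\gamma$. Asymptotically, the whole weight $\mu_{gs}$ therefore lies in the window, which completes the proof of (ii).

\end{document}
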